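\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MAlg}{MAlg}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathrm L}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\rel}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Classification of non-singular boolean actions and unitary representations of full groups}
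\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the non-free part of every non-singular boolean action of a full group with no type I part. This removes ergodicity and both measure-preservation hypotheses from a theorem of Carderi, Giraud and Le Ma\^itre. Along the way we prove that all these groups have the automatic continuity property. For ergodic p.m.p.\ full groups we also classify all unitary representations on separable Hilbert spaces. As an application, the full group of an ergodic p.m.p.\ equivalence relation has (strong) property (T) iff the relation has (T) and satisfies Ioana's rigidity condition. In particular, property (T) does not always pass from a relation to its full group.
\end{abstract}

\section{Introduction}

\subsection{General context}

\subsubsection{Full groups}

Let $(X,\mu)$ be an atomless standard probability space. We write $\Aut^*(X,\mu)$ for its group of non-singular bijections up to null sets, and $\Aut(X,\mu)$ for the subgroup of probability measure-preserving (p.m.p.) ones. A subgroup $\G\leq\Aut^*(X,\mu)$ is \textbf{full} if every bijection which agrees with elements of $\G$ on the pieces of a countable partition lies in $\G$. The main example is the group $[\rel]$ of all bijections whose graph lies in a countable non-singular equivalence relation $\rel$.

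For $A\subseteq X$, let $\G_A$ consist of the elements of $\G$ supported in $A$; it is a full group on $A$. We call $\G$ \textbf{diffuse} if $\G_A$ is non-trivial for every non-null $A$. All ergodic full groups are diffuse, and so are the full groups of aperiodic p.m.p.\ equivalence relations.

\subsubsection{From isomorphisms to homomorphisms}

Dye showed that isomorphisms between ergodic full groups are implemented by transformations of the space \cite{Dye}. Inspired by Matte Bon's work on topological full groups \cite{MB}, Carderi, Giraud and Le Ma\^itre extended this to homomorphisms.

\begin{thm}[{\cite[Thm.~1]{CGL}}]\label{thm:CGL}
Let $\G\leq\Aut(X,\mu)$ be an ergodic full group and $\rho:\G\to\Aut(Y,\nu)$ a homomorphism. Then $Y$ is partitioned into invariant sets $Y_0,Y_1,\dots,Y_\infty$ such that the action on $Y_\infty$ is free, and for $n<\infty$ the action on $Y_n$ factors onto the symmetric power $(X^{\odot n},\mu^{\odot n})$ by a map which preserves normalized measures and supports.
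\end{thm}

Their proof rests on the automatic continuity theorem of Kittrell and Tsankov \cite{KT} and on the classification of invariant random subgroups of the dyadic symmetric group \cite{TTD}. They ask what happens when $\G$ is not ergodic, and when $\G$ or $\rho$ does not preserve the measure. They also ask whether $[\rel]$ has strong property (T) whenever $\rel$ has (T), the obstacle being that the unitary representations of $[\rel]$ were not understood. We answer these questions.

\subsection{Results}

A \textbf{boolean action} is here any homomorphism $\rho:\G\to\Aut^*(Y,\nu)$, where $(Y,\nu)$ is a standard probability space. Let $\Fin(X)$ be the standard Borel space of finite subsets of $X$.

\begin{df}\label{df:local}
The action $\rho$ is \textbf{local} if there is a measurable map $s:Y\to\Fin(X)$ such that for every null set $N$, every $T\in\G$ and almost every $y$,
\begin{enumerate}[(a)]
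\item $s(y)\cap N=\emptyset$;
\item $s(\rho(T)y)=Ts(y)$;
\item $\rho(T)y=y$ if $s(y)\cap\supp T=\emptyset$.
\end{enumerate}
\end{df}

In words, $\rho(T)y$ depends only on what $T$ does to finitely many points. The law of these points may be singular with respect to $\mu^{\odot n}$, as for the action of $[\rel]$ on pairs of $\rel$-equivalent points. Recall that an ergodic full group has type $\mathrm{II}_\infty$ if it preserves an infinite $\sigma$-finite measure equivalent to $\mu$.

\begin{thmi}\label{thm:main}
Let $\G\leq\Aut^*(X,\mu)$ be a diffuse full group and $\rho:\G\to\Aut^*(Y,\nu)$ a boolean action. For every $A\subseteq X$ there is a largest $\rho(\G_A)$-invariant set $Y_A$ on which the action of $\G_A$ is local. This set is $\rho(\G)$-invariant, the corresponding map $Y_A\to\Fin(A)$ is unique, and
\[
\Fix\rho(T)\subseteq Y_{\supp T}\qquad\text{for all }T\in\G .
\]
Moreover:
\begin{enumerate}[(1)]
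\item If $\G$ is ergodic, there is an invariant set $Y_\infty$ on which $\rho$ is free and such that $Y_A=Y\setminus Y_\infty$ for all non-null $A$ (of finite invariant measure, if $\G$ has type $\mathrm{II}_\infty$).
\item If $\rho$ takes values in the full group of a countable non-singular equivalence relation, then $\rho$ is local.
\end{enumerate}
\end{thmi}

So an ergodic full group which is not of type $\mathrm{II}_\infty$ always acts as the disjoint union of a local action and a free action. In general the dependence on $A$ cannot be avoided. The Poisson suspension in type $\mathrm{II}_\infty$, and the action of a product $\prod_n\G_n$ on $\prod_nX_n$, are nowhere free although $Y_X=\emptyset$.

Our proof uses no classification of invariant random subgroups. It relies on a double commutator argument, a classical device used for invariant random subgroups by Zheng \cite{Zh}, and on the next theorem. The \textbf{uniform topology} is the group topology in which $T\to1$ iff $\mu(\supp T)\to0$.

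\begin{thmi}\label{thm:ac}
Every homomorphism from a diffuse full group to a separable topological group is continuous for the uniform topology.
\end{thmi}

This was proved for ergodic p.m.p.\ relations in \cite{KT}. Le Ma\^itre \cite{LM} raised the question for aperiodic p.m.p.\ relations, solved it for a finer non-separable topology, and showed that aperiodicity is necessary.

Like Theorem~\ref{thm:CGL}, Theorem~\ref{thm:main} does not describe free actions. Our next result covers their Koopman representations. Put $\Omega_A=\{s\in\Fin(X):s\cap A=\emptyset\}$. A unitary representation $\sigma$ of $\G$ is \textbf{local} if it comes with a projection-valued measure $E$ on $\Fin(X)$ such that $E(\Omega_N)=1$ for null $N$, $\sigma(T)E(W)\sigma(T)^*=E(TW)$, and $\G_A$ fixes the range of $E(\Omega_A)$ pointwise. It is \textbf{reduced} if, for every $A$, this range is exactly the space of $\G_A$-invariant vectors. Local representations of $[\rel]$ come from representations of the groupoid of bijections between finite sets with graph in $\rel$ (see the proof of Lemma~\ref{lem:label}).

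For a Young diagram $\lambda$, possibly empty, let $\kappa_\lambda$ be the representation of $\Aut(X,\mu)$ on the Schur functor $V_\lambda=S_\lambda(\LL^2_0(X))\subseteq \LL^2_0(X)^{\otimes|\lambda|}$.

\begin{thmi}\label{thm:unitary}
Let $\G\leq\Aut(X,\mu)$ be an ergodic full group. Every unitary representation of $\G$ on a separable Hilbert space is isomorphic to $\bigoplus_\lambda\kappa_\lambda\otimes\sigma_\lambda$ for some reduced local representations $\sigma_\lambda$. Every intertwiner between two such sums has the form $\bigoplus_\lambda 1\otimes a_\lambda$; in particular the $\sigma_\lambda$ are unique up to isomorphism.
\end{thmi}

The closest earlier results are Neretin's classification for $\Aut(X,\mu)$ \cite{Ne}, on which we build, Solecki's for $\LL^0(\mu,\mathbb T)$ \cite{So}, and the classification of characters of full groups \cite{CLM}. The measure $E$ is an analogue of Tsirelson's spectral measure of a noise \cite{Ts}.

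We turn to property (T). Let $\Delta\subseteq X^2$ be the diagonal. Say that a p.m.p.\ relation $\rel$ has \textbf{isolated diagonal} if $\theta_k(\Delta)\to1$ whenever $(\theta_k)$ is a sequence of self-couplings of $\mu$ such that
\[
\theta_k(A\times A^c)\to0\ \text{ for all }A\subseteq X,\qquad \|(T\times T)_*\theta_k-\theta_k\|\to0\ \text{ for all }T\in[\rel].
\]
This condition is due to Ioana \cite{Io}. It implies rigidity in the sense of Popa \cite{Po}, and is equivalent to it for free actions \cite[Prop.~1 and 2]{IS}.

\begin{thmi}\label{thm:T}
For an ergodic p.m.p.\ equivalence relation $\rel$, the following are equivalent:
\begin{enumerate}[(i)]
\item the Polish group $[\rel]$ has strong property (T), that is, a finite Kazhdan set;
\item $[\rel]$ has property (T), that is, a compact Kazhdan set;
\item every ergodic p.m.p.\ boolean action of $[\rel]$ is strongly ergodic;
\item $\rel$ has property (T) and isolated diagonal.
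\end{enumerate}
If $\rel$ comes from a free action of a countable group $\Lambda$, they hold iff the factor $\LL^\infty(X)\rtimes\Lambda$ has property (T).
\end{thmi}

For instance, the full group of $\mathrm{SL}_3(\Z)\curvearrowright\mathbb T^3$ has strong property (T), while that of the Bernoulli shift of $\mathrm{SL}_3(\Z)$ does not even have (T). So \cite[Question~1.3]{CGL} has a negative answer. It also follows that the word ``non-free'' cannot be dropped from the characterization of property (T) in \cite[Thm.~3]{CGL}.

We do not classify free actions up to conjugacy, and Theorem~\ref{thm:unitary} is proved only for ergodic p.m.p.\ full groups.

\tableofcontents

\section{Full groups and automatic continuity}

\subsection{Involutions}

Sets are measurable and taken up to null sets. We say that $T$ \textbf{displaces} $B$ if $TB\cap B=\emptyset$. The identity counts as an involution, and the restriction of an involution to an invariant set is extended by the identity. We use two standard facts \cite[\S382]{Fr}: the support of $T$ is a union of three sets displaced by $T$, and $T$ is a product of three involutions from the full group it generates (Ryzhikov's theorem).

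\begin{lem}\label{lem:heis}
Let $\G$ be a diffuse full group.
\begin{enumerate}[(i)]
\item For all $A$ and $k$, some copy of $(\Z/2)^k$ in $\G_A$ acts freely on $A$.
\item For every involution $U\in\G$ and $r\geq1$, there are involutions $a_1,\dots,a_r,b_1,\dots,b_r\in\G_{\supp U}$ commuting with $U$ such that $[a_i,a_j]=[b_i,b_j]=1$ and $[a_i,b_j]=U^{\delta_{ij}}$.
\item Every finite-dimensional unitary representation of $\G$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Every non-null set supports a non-trivial involution, so by exhaustion $A$ is the support of an involution. Iterate on a fundamental domain.

(ii) Let $H$ be the Heisenberg group of order $2^{2r+1}$ over $\mathbb F_2$. Write $\supp U=D\sqcup UD$ and apply (i) to $D$ with $k=2r$. We obtain an identification $\supp U=H\times D_0$ under which left multiplications belong to $\G$ and the non-trivial central element acts as $U$. Take the standard generators of $H$.

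(iii) If $U$ acts non-trivially, then by (ii) its $(-1)$-eigenspace has dimension at least $2^r$ for all $r$. Since involutions generate $\G$, we are done.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ac}}

We check the Steinhaus property of Rosendal and Solecki \cite{RS}. The use of commutators in an uncountable group against separability goes back to McKenzie \cite{McK}. Let $W\subseteq\G$ be the preimage of a symmetric neighborhood of the identity. By separability, $\G$ is covered by countably many sets $C_m$ with $C_m^{-1}C_m\subseteq W$. It suffices to show that $W^{36}$ is a neighborhood of the identity.

\emph{Claim. If $(U_j)_{j\geq1}$ are involutions with disjoint supports, then $\prod_{j\geq k}U_j\in W^4$ for all large $k$.}

Apply Lemma~\ref{lem:heis}(ii) to $U_j$ with $r=2^j$, and index the involutions $a_w,b_w$ by $w\in\{0,1\}^j$. For $\alpha\in\{0,1\}^\N$ let $a_\alpha=\prod_ja_{\alpha|j}$ and $b_\alpha=\prod_jb_{\alpha|j}$. By the Baire category theorem, there are $m,m'$ such that the set of $\alpha$ with $a_\alpha\in C_m$ and $b_\alpha\in C_{m'}$ is dense in some cylinder. For all large $k$, it thus contains $\alpha,\beta,\gamma$ whose prefixes of length $k$ are distinct, while $\alpha|(k-1)=\beta|(k-1)$. The commutator $[a_\alpha a_\beta,b_\alpha b_\gamma]$ lies in $W^4$. It is trivial on $\supp U_j$ for $j<k$ and equals $U_j$ there for $j\geq k$. This proves the claim. In particular $U_k\in W^8$ for all large $k$.

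Suppose now that there are $T_k\notin W^{36}$ with $\mu(\supp T_k)\leq2^{-k}$, and let $Z_k=\bigcup_{j\geq k}\supp T_j$. There is $k$ such that, for every $l>k$, all involutions supported in $Z_k\setminus Z_l$ lie in $W^8$. Indeed, otherwise we could build a sequence of disjointly supported involutions outside $W^8$.

Let $U\in\G_{Z_k}$ be an involution. The $U$-invariant sets $Z'_l=Z_l\cup UZ_l$ decrease to a null set. Applying the claim to the restrictions of $U$ to $Z'_l\setminus Z'_{l+1}$, we see that its restriction to $Z'_l$ lies in $W^4$ for large $l$. The rest of $U$ is supported in $Z_k\setminus Z_l$, so $U\in W^{12}$. Hence $T_k\in W^{36}$, a contradiction. \qed

\section{Boolean actions}

\subsection{Finite configurations}

\begin{lem}\label{lem:config}
Let $(Y,\nu)$ be a standard probability space. Let $\Phi:\MAlg(X,\mu)\to\MAlg(Y,\nu)$ satisfy $\Phi(A\cup B)=\Phi(A)\cup\Phi(B)$, and $\nu(\Phi(A))\to0$ as $\mu(A)\to0$. Then there is an essentially unique measurable map $s:Y\to\Fin(X)$ such that $\Phi(A)=\{y:s(y)\cap A\neq\emptyset\}$ for all Borel $A$.
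\end{lem}
\begin{proof}
Take $X=\{0,1\}^\N$ with the uniform Bernoulli measure. For almost every $y$, the cylinders $C$ with $y\in\Phi(C)$ form a tree without leaves. They are therefore the cylinders which meet a unique closed set $s(y)$.

Given $\eps>0$, choose $\delta>0$ such that $\nu(\Phi(A))\leq\eps$ when $\mu(A)\leq\delta$. Let $A_k$ be the union of $\lfloor\delta2^k\rfloor$ independent uniform cylinders of length $k$. If $s(y)$ is infinite, the probability that $A_k$ meets it tends to $1$. Hence $\nu(\{y:s(y)\text{ is infinite}\})\leq\eps$, so $s(y)$ is almost surely finite.

Let $\Psi(A)=\{y:s(y)\cap A\neq\emptyset\}$. Then $\Phi=\Psi$ on clopen sets, and on open sets by continuity. For Borel $A$, choose a clopen $C$ and an open set $O\supseteq A\triangle C$ of small measure. Then $\Phi(A)\triangle\Psi(A)\subseteq\Phi(O)$, so $\Phi(A)=\Psi(A)$.
\end{proof}

\subsection{Supports}

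Fix $\G$ and $\rho$ as in Theorem~\ref{thm:main}. The group $\Aut^*(Y,\nu)$ is Polish for the topology of pointwise norm convergence on finite measures $\ll\nu$, and $\rho$ is continuous by Theorem~\ref{thm:ac}. Put
\[
\Phi(A)=\bigvee_{T\in\G_A}\supp\rho(T),\qquad \ell_W(T)=\nu(W\cap\supp\rho(T))\quad(W\subseteq Y).
\]
Then $\rho(T)\Phi(A)=\Phi(TA)$, and $\ell_W$ is subadditive.

\begin{lem}\label{lem:avg}
If $\ell_W\leq c$ on $\G_D$, then $\nu(W\cap\Phi(D))\leq2c$.
\end{lem}
\begin{proof}
Choose a countable subgroup $\Gamma\leq\G_D$ such that the supports of $\rho(\Gamma)$ cover $\Phi(D)$. It acts fiberwise on $\int_W^\oplus\ell^2(\Gamma y)\,d\nu(y)$, and the vector $v=(\delta_y)_y$ satisfies $\la\gamma v,v\ra\geq\nu(W)-c$. The projection of $v$ on the invariant vectors lies in the closed convex hull of $\Gamma v$. So $\int_W|\Gamma y|^{-1}d\nu\geq\nu(W)-c$. Finally, $|\Gamma y|\geq2$ on $\Phi(D)$.
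\end{proof}

\begin{lem}\label{lem:key}
For all $W\subseteq Y$ and $\eps>0$ there is $\delta>0$ with the following property. If $\mu(D)<\delta$ and $D$ is displaced by some $T\in\G$ with $\ell_W(T)=0$, then $\nu(W\cap\Phi(D))\leq18\eps$.
\end{lem}
\begin{proof}
Choose $\delta$ such that $\rho(g)$ moves the measure $\nu|_W$ by at most $\eps$ in norm when $\mu(\supp g)<\delta$. For such $g$ and all $h$, we have $\ell_W(ghg^{-1})\leq\ell_W(h)+\eps$. Let $U,V\in\G_D$. Then $\ell_W([U,T])\leq\eps$, and hence $\ell_W([V,[U,T]])\leq3\eps$. But $[V,[U,T]]=[V,U]$ because $T$ displaces $D$. By Lemma~\ref{lem:heis}(ii), every element of $\G_D$ is a product of three such commutators. Now apply Lemma~\ref{lem:avg}.
\end{proof}

\begin{prop}\label{prop:add}
We have $\Phi(A\cup B)=\Phi(A)\cup\Phi(B)$ for all $A,B\subseteq X$.
\end{prop}
\begin{proof}
We may assume that $A$ and $B$ are disjoint. Let $W$ be the complement of $\Phi(A)\cup\Phi(B)$, which $\G_A\times\G_B$ fixes pointwise. It suffices to show that $\ell_W(U)=0$ for every involution $U$ with support $C\sqcup UC$, where $C\subseteq A$ and $UC\subseteq B$.

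Take a free action of $(\Z/2)^k$ on $C$ inside $\G_C$. The elements $g\cdot UgU\in\G_A\times\G_B$ commute with $U$ and simply transitively permute a partition of $\supp U$ into $U$-invariant sets $D_1,\dots,D_{2^k}$. We may assume $\mu(D_1)\leq2^{-k}$. The restrictions $U_i$ of $U$ to the sets $D_i$ are conjugate under $\G_A\times\G_B$, so the sets $W\cap\Fix\rho(U_i)$ all coincide. Hence $\ell_W(U)\leq\nu(W\cap\Phi(D_1))$. This tends to $0$ with $2^{-k}$ by Lemma~\ref{lem:key}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Consider the sets $W\subseteq Y$ such that $\nu(W\cap\Phi(B))\to0$ as $\mu(B)\to0$ with $B\subseteq A$. They are stable under countable unions, so there is a largest one, which we call $Y_A$. We have $\rho(T)Y_A=Y_{TA}$, and $Y_{A\cup A'}=Y_A\cap Y_{A'}$ by Proposition~\ref{prop:add}. Since $\supp T$ is a union of three displaced sets, Lemma~\ref{lem:key} yields $\Fix\rho(T)\subseteq Y_{\supp T}$.

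Let $U\in\G$ be an involution and $B\subseteq A$. The restriction $U_B$ of $U$ to $B\cup UB$ tends to the identity as $\mu(B)\to0$, and $\Phi(UB)=\rho(U_B)\Phi(B)$. Hence $Y_A\subseteq Y_{UA}$, and equality holds by symmetry. It follows that $Y_{TA}=Y_A$ for all $T\in\G$, so $Y_A$ is $\rho(\G)$-invariant.

Lemma~\ref{lem:config}, applied to $B\mapsto\Phi(B)\cap Y_A$, provides $s:Y_A\to\Fin(A)$. Conditions (a) and (c) of Definition~\ref{df:local} hold by construction, and (b) follows from uniqueness.

Conversely, suppose that $s'$ makes the action of $\G_A$ on some $W$ local. For $B\subseteq A$, we claim that
\[
W\cap\Phi(B)=\{y\in W:s'(y)\cap B\neq\emptyset\}.
\]
One inclusion is (c). For the other, note that for almost every $y\in W\setminus\Phi(B)$ the finite set $s'(y)\cap B$ is invariant under a free action of $(\Z/2)^k$ for every $k$, so it is empty. By (a), the right-hand side has small measure when $B$ does. Thus $W\subseteq Y_A$ and $s'=s$ on $W$.

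For (1), let $A$ and $A'$ be non-null, and of finite invariant measure in type $\mathrm{II}_\infty$. By Hopf's comparison theory for ergodic full groups \cite[\S395]{Fr}, finitely many translates of each cover the other. So $Y_A=Y_{A'}$; call the complement $Y_\infty$. The support of any $T\neq1$ contains such an $A$, hence $\Fix\rho(T)\subseteq Y_A$.

For (2), the target is separable for the uniform topology. By Theorem~\ref{thm:ac}, $\ell_Y(T)\to0$ as $\mu(\supp T)\to0$. Lemma~\ref{lem:avg} then gives $Y_X=Y$. \qed

\subsection{Recovering the measure-preserving classification}

Let $X^{(n)}\subseteq X^n$ be the set of injective tuples.

\begin{lem}\label{lem:inv}
Let $\G\leq\Aut(X,\mu)$ be an ergodic full group. A finite measure $\theta$ on $X^{(n)}$ which has absolutely continuous marginals and is invariant under the diagonal action is a multiple of $\mu^{n}$.
\end{lem}
\begin{proof}
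For disjoint $A_1,\dots,A_n$, the number $\theta(A_1\times\dots\times A_n)$ depends only on the measures $\mu(A_i)$. It is additive and non-negative in each of them, so it is proportional to their product. Such boxes determine $\theta$.
\end{proof}

In the setting of Theorem~\ref{thm:CGL}, put $Y_n=\{y\in Y_X:|s(y)|=n\}$. By the lemma, $s$ sends the normalized measure on $Y_n$ to $\mu^{\odot n}$. Almost every $T$-invariant $n$-point set is fixed pointwise by $T$, so $s$ preserves supports. This recovers Theorem~\ref{thm:CGL}.

\section{Unitary representations}

From now on $\G\leq\Aut(X,\mu)$ is an ergodic full group and Hilbert spaces are separable. All representations are continuous for the uniform topology by Theorem~\ref{thm:ac}. Recall that $\G$ is dense in $\Aut(X,\mu)$ for the weak topology.

\subsection{Weakly continuous representations}

\begin{thm}[Neretin \cite{Ne}]\label{thm:neretin}
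The $\kappa_\lambda$ are irreducible and pairwise inequivalent. Every weakly continuous unitary representation $\pi$ of $\Aut(X,\mu)$ is a direct sum of copies of them.
\end{thm}
\begin{proof}
We include a short proof. Let $\kappa$ be the Koopman representation on $\LL^2(X)$. The weak closure of its image is the set of Markov operators. It contains $1\oplus ta$ whenever $a$ is an operator on $\LL^2_0$ given by a real step kernel and $|t|$ is small. So the von Neumann algebra generated on $\bigoplus_n(\LL^2_0)^{\otimes n}$ contains $\bigoplus_nt^na^{\otimes n}$, hence each $a^{\otimes n}$ separately. The first assertion follows from Schur--Weyl duality.

For $m=2^r$, let $\mathfrak S_m$ permute the cylinders of length $r$ in $X=\{0,1\}^\N$. The vectors which are fixed by the stabilizer of all atoms of some dyadic partition $\PP$ are dense. Let $\xi$ be such a unit vector, and decompose the space into irreducible $\mathfrak S_m$-modules. Say that a module has depth $n$ if the first row of its diagram has length $m-n$. It then embeds in the space of functions on injective $n$-tuples of cylinders, and thus in $\LL^2(X^n)$. The corresponding component of $\xi$ becomes the restriction to injective tuples of a function in the finite-dimensional space $\LL^2(X^n,\PP^{\otimes n})$. For fixed $n$, the relative effect of this restriction vanishes as $m\to\infty$.

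By the content formula, as in \cite{DS}, the element $\frac12\big(1+m^{-2}\sum_{i,j}(i\,j)\big)$ acts in depth $n$ by a scalar in $[0,1-\frac n{2m}]$. Its $\lfloor\delta m\rfloor$-th power is an average of elements with support of measure at most $2\delta$, and these almost fix $\xi$ when $\delta$ is small. So the distribution of the depth under $\xi$ is tight as $m\to\infty$. Passing to a subsequence, we get positive operators $d_n$ on $\LL^2(X^n,\PP^{\otimes n})$, of total trace $1$, with
\[
\la\pi(T)\xi,\xi\ra=\sum_n\mathrm{Tr}\big(d_n\kappa(T)^{\otimes n}\big).
\]
This holds on $\bigcup_m\mathfrak S_m$, hence everywhere by density. So the representation generated by $\xi$ embeds in a multiple of $\bigoplus_n\kappa^{\otimes n}$.
\end{proof}

Let $\LL^2_0(A)$ be the space of functions of zero integral supported in $A$, and $V_\lambda(A)=S_\lambda(\LL^2_0(A))\subseteq V_\lambda$. If $A\subseteq A'$, then $\G_A$ acts trivially on $\LL^2_0(A')\ominus\LL^2_0(A)$. This gives the following \emph{branching rule}: as a representation of $\G_A$, the space $V_\lambda(A')$ is the sum of $V_\lambda(A)$ and of copies of $V_{\lambda'}(A)$ with $|\lambda'|<|\lambda|$.

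\subsection{The spectral measure and the degree}

Fix a representation $\pi$ of $\G$ on $\HH$, and let $P(A)$ be the projection on the $\G_A$-invariant vectors. By continuity, $P(A)\to1$ strongly as $\mu(A)\to0$. For a finite partition $\PP$ of $A$, the projections $P(B)$, $B\in\PP$, commute, and their product increases under refinement. Put
\[
Q(A)=\bigvee_\PP\ \prod_{B\in\PP}P(B)\ \geq P(A).
\]
For disjoint sets, $Q(A\sqcup B)=Q(A)Q(B)$. So all the $Q(A)$ commute and $Q(A\cup B)=Q(A)Q(B)$ in general. We apply Lemma~\ref{lem:config} to $1-Q$, in the abelian von Neumann algebra that these projections generate. It gives a unique projection-valued measure $E$ on $\Fin(X)$ with $E(\Omega_A)=Q(A)$, and $\pi(T)E(W)\pi(T)^*=E(TW)$. In particular $\pi(\G_A)$ commutes with $E(W)$ for $W\subseteq\Omega_A$, so every $P(A)$ commutes with $E$.

The representation of $\G_A$ on $Q(A)\HH$ is weakly continuous. Indeed, let $\xi$ be fixed by $\prod_{B\in\PP}\G_B$. If $T\in\G_A$ almost preserves every $B\in\PP$, there is $T'\in\G_A$ of small support with $T'T\in\prod_B\G_B$, so $\pi(T)\xi$ is close to $\xi$. The representation therefore extends to $\Aut(A,\mu)$, and Theorem~\ref{thm:neretin} gives
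\[
Q(A)\HH=\bigoplus_\lambda V_\lambda(A)\otimes M_\lambda(A),
\]
with $E$ acting on the multiplicity spaces. For null $A$, only $\lambda=\emptyset$ occurs. Let $R_n(A)$ be the projection on the sum of the terms with $|\lambda|\geq n$, and let $R_n=\bigvee_AR_n(A)$. Then $R_0=1$, and $R_n$ is central in $\pi(\G)''$.

\begin{lem}\label{lem:degree}
The projections $R_n$ decrease to $0$.
\end{lem}
\begin{proof}
Let $\PP$ be a finite partition of $X$. For each union $A$ of atoms, let $Z_A$ be the $E$-measure of the set of those $s$ which miss exactly the atoms contained in $A$. Thus $\sum_AZ_A=1$ and $Z_A\leq Q(A)$. The branching rule gives $R_n(A)Q(A')\leq R_n(A')$ for $A\subseteq A'$. So the projections $R_n^\PP=\sum_AR_n(A)Z_A$ increase to $R_n$ under refinement.

Let $\xi$ be a unit vector and $\eps>0$. Choose $\delta\in(0,1)$ such that $\la P(B)\xi,\xi\ra\geq1-\eps$ when $\mu(B)\leq\delta$. Take sets $B_k$ of measure $\delta$ with $1_{B_k}\to\delta$ weakly. On $\LL^2_0(A)$, the projection on the $\G_{B_k\cap A}$-invariant vectors replaces a function on $B_k\cap A$ by its mean there, so it tends weakly to $1-\delta$. By Lemma~\ref{lem:heis}(iii), the invariant vectors of a tensor product form the tensor product of the invariant vectors. Hence $P(B_k\cap A)$ tends weakly to $(1-\delta)^{|\lambda|}$ on $V_\lambda(A)\otimes M_\lambda(A)$. Letting $k\to\infty$ in $P(B_k)\leq\sum_AP(B_k\cap A)Z_A$, we get
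\[
1-\eps\leq1-\la R_n^\PP\xi,\xi\ra+(1-\delta)^n .
\]
Thus $\la R_n\xi,\xi\ra\leq\eps+(1-\delta)^n$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:unitary}}

We construct a representation $\tau$ of $\Aut(X,\mu)$ on $\HH$ which accounts for the factors $\kappa_\lambda$. Let $m$ be a probability measure with the same null sets as $E$. Let $\mathcal G$ be the group of measurable maps $g:\Fin(X)\to\G$ which take finitely many values and satisfy $s\cap\supp g(s)=\emptyset$ for $m$-almost all $s$. Since $\pi(T)$ commutes with $E(W)$ for $W\subseteq\Omega_{\supp T}$, the formula
\[
\tau(g)=\sum_T\pi(T)E(\{s:g(s)=T\})
\]
defines a unitary representation of $\mathcal G$. It commutes with $E$ and takes values in $\pi(\G)''$.

\begin{lem}
The representation $\tau$ is continuous for the topology induced by the Polish group $\LL^0(m,\Aut(X,\mu))$, where $\Aut(X,\mu)$ has the weak topology.
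\end{lem}
\begin{proof}
By Lemma~\ref{lem:degree} we may assume $R_n=1$ and $R_{n+1}=0$. Then the vectors $\xi=v\otimes w\in V_\lambda(A)\otimes M_\lambda(A)$ with $|\lambda|=n$ and $\|v\|=1$, for varying $A$ and $\lambda$, are total. Fix one of them.

Let $T\in\G$, $W\subseteq\Omega_{\supp T}$ and $A'=A\cup\supp T$. The map $u\mapsto E(W)(u\otimes w)$ is a $\G_A$-intertwiner from $V_\lambda(A)$ to $Q(A')\HH$. As $R_{n+1}(A')=0$, the branching rule shows that it has the form $u\mapsto u\otimes w'\in V_\lambda(A')\otimes M_\lambda(A')$. Therefore $\la\pi(T)E(W)\xi,\xi\ra=\la\kappa_\lambda(T)v,v\ra\|E(W)\xi\|^2$. Summing over the values of $g\in\mathcal G$,
\[
\la\tau(g)\xi,\xi\ra=\int\la\kappa_\lambda(g(s))v,v\ra\,d\la E(s)\xi,\xi\ra ,
\]
which is continuous in $g$.
\end{proof}

So $\tau$ extends to the closure of $\mathcal G$. This closure contains the constant maps. Indeed, let $U\in\G$ be an involution, let $B_k(s)$ be the union of the cylinders of length $k$ meeting $s$, and let $g_k(s)$ be the restriction of $U$ to the complement of $B_k(s)\cup UB_k(s)$. Then $g_k\in\mathcal G$ and $g_k\to U$, and involutions generate a weakly dense subgroup.

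We obtain a weakly continuous representation $\tau$ of $\Aut(X,\mu)$ in $\pi(\G)''$, commuting with $E$. It satisfies
\[
\tau(T)Q(A)=\pi(T)Q(A)\quad(T\in\G_A),\qquad\pi(T)\tau(S)\pi(T)^*=\tau(TST^{-1})\quad(T\in\G).
\]
For the first identity, take $g_k\to T$ in $\mathcal G$ and replace $g_k$ by $1$ outside $\Omega_A$. The new sequence converges to the element of $\mathcal G$ equal to $T$ on $\Omega_A$ and to $1$ elsewhere. For the second, note that $\pi(T)$ conjugates $\tau(g)$ to the image of $s\mapsto Tg(T^{-1}s)T^{-1}$, and that $m$ is quasi-invariant.

By the second identity, $\sigma(T)=\tau(T)^{-1}\pi(T)$ is a representation of $\G$ commuting with $\tau$. By the first, it is local with respect to $E$. Theorem~\ref{thm:neretin} now gives
\[
\tau=\bigoplus_\lambda\kappa_\lambda\otimes1,\qquad E=\bigoplus_\lambda1\otimes E_\lambda,\qquad\pi=\bigoplus_\lambda\kappa_\lambda\otimes\sigma_\lambda ,
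\]
with $\sigma_\lambda$ local. The vectors of $V_\lambda$ fixed by $\prod_{B\in\PP}\G_B$ for some partition $\PP$ of $A$ are dense. So if $\eta$ is fixed by $\sigma_\lambda(\G_A)$, then $V_\lambda\otimes\eta\subseteq Q(A)\HH$, that is, $E_\lambda(\Omega_A)\eta=\eta$. Hence $\sigma_\lambda$ is reduced.

Conversely, start from a sum $\bigoplus\kappa_\lambda\otimes\sigma_\lambda$ with each $(\sigma_\lambda,E_\lambda)$ reduced, and run the construction. The same density argument gives $Q(A)\geq\bigoplus1\otimes E_\lambda(\Omega_A)$. Lemma~\ref{lem:heis}(iii) gives $P(B)\leq\bigoplus1\otimes E_\lambda(\Omega_B)$ for all $B$, whence the reverse inequality. Thus $E=\bigoplus1\otimes E_\lambda$, and by locality and continuity $\tau=\bigoplus\kappa_\lambda\otimes1$. Applying this to the direct sum of two such representations, we see that every intertwiner commutes with $\tau$. So it has the required form. \qed

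\section{Property (T)}

Let $\G=[\rel]$ with $\rel$ ergodic and p.m.p. Fix a countable group $\Gamma$ of Borel bijections with graph in $\rel$ which is dense in $\G$. We arrange that every bijection between finite sets with graph in $\rel$ is the restriction of an element of $\Gamma$. For this it suffices to cover $\rel$ by the graphs of countably many involutions $U$, and to put in $\Gamma$ their restrictions to the sets $B\cup UB$, for $B$ in a countable separating algebra.

\subsection{Systems of full representations}

Following \cite[Sec.~6.2]{CGL}, a \textbf{full} representation is a unitary representation $\sigma$ of $\G$ together with a normal representation of $\LL^\infty(X)$, such that $\sigma(T)1_A\sigma(T)^*=1_{TA}$ and $\sigma(T)1_{\Fix T}=1_{\Fix T}$. These correspond to the unitary representations of $\rel$.

An \textbf{$n$-system} consists of $n$ full representations $\sigma_1,\dots,\sigma_n$ on one Hilbert space which generate pairwise commuting von Neumann algebras $N_1,\dots,N_n$. We let $\G$ act by $\sigma=\sigma_1\cdots\sigma_n$. The system is \textbf{reduced} if no $\sigma_i$ has a non-zero invariant vector. The copies of $\LL^\infty(X)$ have a joint spectral measure on $X^n$, so each vector $\xi$ has a \textbf{law} $\theta_\xi$ on $X^n$. We call $\xi$ \textbf{off-diagonal} if its law is carried by $X^{(n)}$.

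All measures on $X^n$ below are finite, with absolutely continuous one-dimensional marginals, and $\G$ acts on them diagonally. Given such a measure $\theta$, let $\tilde\theta$ be a convex combination of all its $\Gamma^n$-translates, with positive weights. Then $\LL^2(X^n,\tilde\theta)$ is an $n$-system, and it contains a vector $\sqrt\theta\geq0$ of law $\theta$. For unit vectors $\xi$, we have
\begin{gather}
\|T_*\theta_\xi-\theta_\xi\|\leq2\|\sigma(T)\xi-\xi\|,\qquad\|\sigma(T)\sqrt\theta-\sqrt\theta\|^2\leq\|T_*\theta-\theta\|,\notag\\
\|\sigma(T)\xi-\sigma(T')\xi\|\leq2\,\theta_\xi(\{x:Tx_i\neq T'x_i\text{ for some }i\})^{1/2}.\label{eq:equi}
\end{gather}

For a finite set $F\subseteq\G$, call a vector $\xi$ or a measure $\theta$ \textbf{$(F,\delta)$-invariant} if, respectively,
\[
\sum_{T\in F}\|\sigma(T)\xi-\xi\|^2<\delta^2\|\xi\|^2,\qquad\sum_{T\in F}\|T_*\theta-\theta\|<\delta\|\theta\| .
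\]
If such a vector is cut by invariant orthogonal projections, or such a measure by invariant sets, then one of the pieces is again $(F,\delta)$-invariant. ``Sufficiently invariant'' means $(F,\delta)$-invariant for a suitable pair \emph{which depends neither on the system nor on $n$}. A class of vectors or measures \textbf{has a gap} if none of its members is sufficiently invariant. A finite union of classes with a gap has a gap.

\begin{lem}\label{lem:label}
Let $(\pi,E)$ be a reduced local representation carried by the $n$-point sets, with $n\geq1$. Then $\pi$ embeds in the off-diagonal part of a reduced $n$-system.
\end{lem}
\begin{proof}
Disintegrate $\HH=\int^\oplus\HH_s\,dm(s)$. Off an invariant null set, $\pi|_\Gamma$ is given by a cocycle of unitaries $c(\gamma,s):\HH_s\to\HH_{\gamma s}$. By locality, $c(\gamma,s)$ depends only on $\gamma|_s$.

Lift $m$ to a symmetric measure $m^0$ on $X^{(n)}$. The diagonal $\Gamma$-orbits there are the classes of the restriction of $\rel^n$, so $c$ is a unitary representation of this restriction. Since $X^{(n)}$ meets almost every class, we can extend $c$ to $\rel^n$ along a Borel class-preserving retraction onto $X^{(n)}$, using the measure $\widetilde{m^0}$. Moving one coordinate at a time defines an $n$-system on the square-integrable sections. The symmetric sections over $X^{(n)}$ form a copy of $\pi$; indeed every $T\in\G$ agrees on each finite set with an element of $\Gamma$.

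Suppose that $\sigma_1$, say, fixes some $\eta\neq0$. Using $N_2,\dots,N_n$, we may assume that $\theta_\eta$ is carried by $X\times A_2\times\dots\times A_n$, where the $A_i$ are disjoint and the complement $A$ of their union is non-null. The first marginal of $\theta_\eta$ is invariant, so $1_A(x_1)\eta\neq0$. This vector is fixed by $\sigma(\G_A)$. It lives on $A\times A_2\times\dots\times A_n$, where a tuple is determined by its underlying set. It thus defines a non-zero $\G_A$-invariant vector of $\HH$ killed by $E(\Omega_A)$, a contradiction.
\end{proof}

Let $U\in\G$ be an involution and $\CC$ a finite partition of $\supp U$ into $U$-invariant sets. Let $L(\CC)$ be the finite group generated by the restrictions of $U$ to these sets, and put
\[
D(\CC)=\bigcup_{C\in\CC}C\times C,\qquad\Pi_U=\prod_{i=1}^n\frac{1+\sigma_i(U)}2 .
\]
On the spectral subspace where no two coordinates lie in the same $C\in\CC$, the average of $\sigma$ over $L(\CC)$ equals $\Pi_U$. So for every unit vector $\xi$,
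\begin{equation}\label{eq:dec}
\|\Pi_U\xi-\xi\|\leq\max_{g\in L(\CC)}\|\sigma(g)\xi-\xi\|+2\,\theta_\xi\big(\{x:(x_i,x_j)\in D(\CC)\text{ for some }i\neq j\}\big)^{1/2}.
\end{equation}
Note also that $\|\sigma_i(U)\xi-\xi\|\leq2\|\Pi_U\xi-\xi\|$.

Finally, suppose that $\sigma=\sigma_1\sigma'$, where $\sigma_1$ takes values in a von Neumann algebra $N$ and $\sigma'$ in its commutant. A unit vector $\xi$ defines a normal state on $N$, hence a unit vector $\xi_N$ in the positive cone of $\LL^2(N)$. The Powers--St{\o}rmer inequality \cite{Ha} gives
\begin{equation}\label{eq:PS}
\|\sigma_1(T)\xi_N\sigma_1(T)^*-\xi_N\|^2\leq2\|\sigma(T)\xi-\xi\| .
\end{equation}

\subsection{A bounded number of points}

Until Section~\ref{sec:endT}, we assume that $\rel$ has (T) and isolated diagonal. By \cite[Sec.~7.2]{CGL} and Ryzhikov's theorem, there are a finite set $F_1$ of involutions and $c>0$ such that in every full representation
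\begin{equation}\label{eq:T}
\mathrm{dist}(\xi,\{\text{invariant vectors}\})\leq c\max_{U\in F_1}\|\sigma(U)\xi-\xi\| .
\end{equation}
We may assume $F_1\subseteq\Gamma$.

\begin{lem}\label{lem:two}
Let $\eps>0$. Every sufficiently invariant off-diagonal unit vector in a $2$-system is within $\eps$ of a vector fixed by both $\sigma_1$ and $\sigma_2$.
\end{lem}
\begin{proof}
Let $(\theta_k)$ be an asymptotically $\Gamma$-invariant sequence of probability measures on $X^{(2)}$. We first show that $\theta_k\to\mu^2$ on rectangles. Let $f_k,g_k$ be the densities of the marginals. Applying \eqref{eq:T} to their square roots, we get $f_k,g_k\to1$ in $\LL^1$. Divide $\theta_k$ by $\max(1,f_k(x_1))\max(1,g_k(x_2))$ and add the normalized product of the two missing marginals. This changes $\theta_k$ by $o(1)$. We may thus assume that the $\theta_k$ are self-couplings of $\mu$ with $\theta_k(\Delta)=0$. They are then asymptotically $\G$-invariant.

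A subsequence converges on rectangles to an invariant self-coupling. By Lemma~\ref{lem:inv}, the limit is $t\mu_\Delta+(1-t)\mu^2$, where $\mu_\Delta$ is the diagonal coupling. Suppose $t>0$. Let $\Delta_m$ be the set of pairs in a common cylinder of length $m$. If $m_k\to\infty$ slowly enough, then $\theta_k(\Delta_{m_k})\to t$ and $\theta_k(\Delta_{m_k}\triangle T\Delta_{m_k})\to0$ for all $T\in\Gamma$. So the measures $\theta_k$ conditioned on $\Delta_{m_k}$ are asymptotically $\Gamma$-invariant. After correcting them as above, we contradict the isolation of the diagonal. Hence $t=0$.

Now let $(\xi_k)$ be an asymptotically $\Gamma$-invariant sequence of off-diagonal unit vectors in $2$-systems. The marginals of their laws tend to $\mu$ in norm, so the sequence is asymptotically $\G$-invariant by \eqref{eq:equi}. Moreover $\theta_{\xi_k}(D(\CC))\to\mu^2(D(\CC))$, which is as small as we like for fine $\CC$. By \eqref{eq:dec}, $\|\sigma_i(U)\xi_k-\xi_k\|\to0$ for $U\in F_1$ and $i=1,2$. The projections on the $\sigma_1$- and $\sigma_2$-invariant vectors commute, so \eqref{eq:T} finishes the proof.
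\end{proof}

Write $\kappa_0$ for the representation of $\G$ on $\LL^2_0(X)$.

\begin{cor}\label{cor:two}
Let $\eps>0$.
\begin{enumerate}[(a)]
\item A sufficiently invariant probability measure on $X^{(2)}$ is within $\eps$ of $\mu^2$.
\item The vectors of the representations $\kappa_0\otimes\pi$, with $\pi$ arbitrary, have a gap.
\item A sufficiently invariant probability measure $\theta\ll\mu^n$ is within $\eps$ of $\mu^n$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), apply the lemma to $\sqrt\theta$; a unit vector fixed by $\sigma_1$ and $\sigma_2$ has law $\mu^2$. For (b), inequality \eqref{eq:PS} with $N=\mathcal B(\LL^2_0(X))$ reduces us to $\kappa_0\otimes\bar\kappa_0\subseteq\LL^2_0(X^2,\mu^2)$, where the lemma applies. For (c), note that $\LL^2_0(X^n,\mu^n)$ has the form $\kappa_0\otimes\pi$.
\end{proof}

The next lemma controls all pairs of coordinates at once, however many there are.

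\begin{lem}\label{lem:pairs}
Let $\eps>0$. There are numbers $\beta_n>0$ such that every sufficiently invariant probability measure $\theta$ on $X^{(n)}$ satisfies
\[
\theta(\{x:(x_i,x_j)\in D\text{ for some }i\neq j\})\leq\eps
\]
for all Borel $D\subseteq X^2$ with $\mu^2(D)\leq\beta_n$.
\end{lem}
\begin{proof}
Take $(F,\delta)$ from Corollary~\ref{cor:two}(a) for $\eps/4$, with $F$ a symmetric set of Borel bijections containing the identity. Fix $t>1$ with $|F|(t^2-1)<\delta/2$. Given $n\geq2$, choose $L$ with $t^L\geq n^2$ and put $\beta_n=\eps/(4|F|^L)$. For $z\in X^2$ let
\[
d(z)=\inf\{k:z\in F^kD\},\qquad w(z)=t^{\max(0,L-d(z))}.
\]
Let $\theta$ be $(F,\delta/2)$-invariant. Sample $x$ according to $\theta$, and then a pair $(x_i,x_j)$, $i\neq j$, with probability proportional to $w(x_i,x_j)$. An element of $F$ changes these probabilities by a factor of at most $t^2$. So the law $\theta'$ of the pair is $(F,\delta)$-invariant, and
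\[
\theta'(F^LD)\leq\eps/4+|F|^L\beta_n=\eps/2 .
\]
If some pair of coordinates of $x$ lies in $D$, it has weight at least $n^2$, whereas pairs outside $F^LD$ have weight $1$. In that case the chosen pair lies in $F^LD$ with probability at least $1/2$.
\end{proof}

\begin{cor}\label{cor:bounded}
For each $n_0$, the off-diagonal vectors of reduced $n$-systems with $n\leq n_0$ have a gap.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:pairs} with $\eps$ small. For each $U\in F_1$ choose $\CC$ with $\mu^2(D(\CC))\leq\min_{n\leq n_0}\beta_n$, and include $L(\CC)$ in the finite set. By \eqref{eq:dec}, a sufficiently invariant off-diagonal unit vector satisfies $\|\sigma_1(U)\xi-\xi\|<1/c$ for all $U\in F_1$. This contradicts \eqref{eq:T}.
\end{proof}

\subsection{Uniformity in the number of points}

Let $L(\rel)$ be the von Neumann algebra of $\rel$, with its unitaries $u_T$. A full representation is \textbf{regular} if $1_Au_T\mapsto1_A\sigma(T)$ extends to a normal representation of $L(\rel)$. In a system, the largest regular subrepresentation of $\sigma_i$ is cut out by a central projection $z_i\in N_i$.

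\begin{lem}\label{lem:nonreg}
The vectors of reduced systems in which some $z_i$ vanishes have a gap.
\end{lem}
\begin{proof}
Say $z_1=0$, and put $N=N_1$. The left and right actions make $\LL^2(N)$ a reduced $2$-system, in which $\G$ acts by conjugation. If $\xi$ is sufficiently invariant, so is $\xi_N$ by \eqref{eq:PS}. By Corollary~\ref{cor:bounded}, the same is then true of its component over $\Delta$. The spectral subspace of $\Delta$ is a full representation, so by \eqref{eq:T} it contains an invariant unit vector. This vector commutes with $\sigma_1(\G)$ and $\LL^\infty(X)$, hence defines a normal tracial state $\varphi$ on $N$.

By ergodicity $\varphi(1_A)=\mu(A)$. The trace property gives $\varphi(1_B\sigma_1(T))=0$ when $T$ displaces $B$. So $\varphi(1_A\sigma_1(T))=\mu(A\cap\Fix T)$, as in $L(\rel)$. The support of $\varphi$ therefore cuts out a non-zero regular subrepresentation, a contradiction.
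\end{proof}

For regular systems we work in very small subsets of $X$. The next two lemmas allow us to do so at infinitely many scales with a single finite set.

\begin{lem}\label{lem:six}
Every non-null set $C$ contains a non-null set $B$ which supports involutions $U_1,\dots,U_6\in\G$ such that $\big\|1_B\prod_l\frac{1+u_{U_l}}2\big\|<1$ in $L(\rel)$.
\end{lem}
\begin{proof}
Since $\rel$ has (T), the relation $\rel|_C$ is not hyperfinite. Add its generators one at a time. Increasing unions of hyperfinite relations are hyperfinite, so at some step we pass from a hyperfinite relation to a non-hyperfinite one. The former is singly generated. The latter is thus generated by two elements, hence by six involutions.

By the theorem of Kaimanovich and Elek \cite{Ka,El}, a bounded degree p.m.p.\ graph is hyperfinite iff, in each subgraph induced on a non-null set, almost all components have isoperimetric constant zero. So there is a non-null set $B$ on which the induced Schreier graph has all isoperimetric constants bounded below. Replace each involution $U$ by its restriction to $B\cap UB$. Cheeger's inequality gives $h>0$ with $\sum_l\|u_{U_l}v-v\|^2\geq h\|v\|^2$ on $1_B\LL^2(\rel)$. A unit vector whose norm is almost preserved by a product of six projections is almost fixed by each of them, so the lemma follows.
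\end{proof}

\begin{lem}\label{lem:control}
Let $(C_j)$ be disjoint sets and $U_j\in\G_{C_j}$ involutions with $\mu(\supp U_j)<\mu(C_j)$. Let $b_j>0$. There are partitions $\CC_j$ of $\supp U_j$ into $U_j$-invariant sets with $\mu^2(D(\CC_j))\leq b_j$ such that, in any representation of $\G$, every sufficiently invariant unit vector is moved by at most $1/100$ by all elements of $\bigcup_jL(\CC_j)$.
\end{lem}
\begin{proof}
There is a countable group $\Lambda$ with property (T) which surjects onto $\Alt(m)$ for infinitely many $m$ \cite{CK}. Discard the trivial $U_j$ and choose distinct large values $m_j$ among these $m$. Cut $\supp U_j$ into $4\lfloor m_j/4\rfloor$ pieces of equal measure, exchanged in pairs by $U_j$. Add at most three pieces of the same measure from $C_j\setminus\supp U_j$, so as to have $m_j$ pieces. By ergodicity, $\mathfrak S_{m_j}$ embeds in $\G_{C_j}$ by permuting the pieces, with $U_j$ a product of disjoint transpositions. Let each element of $\CC_j$ be the union of two pairs. Then $L(\CC_j)\leq\Alt(m_j)$, and $\mu^2(D(\CC_j))\leq b_j$ if $m_j$ is large.

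The compact group $K=\prod_j\Alt(m_j)$ embeds continuously in $\G$. Its factors are non-isomorphic simple groups, so $\Lambda$ has dense image in $K$. A unit vector which is almost fixed by a finite Kazhdan set of $\Lambda$ is close to a $\Lambda$-invariant vector, and the latter is $K$-invariant.
\end{proof}

\begin{lem}\label{lem:almostac}
Consider the off-diagonal vectors of reduced $n$-systems, $n\geq1$, whose law projects to an absolutely continuous measure on the first $n-1$ coordinates. This class has a gap.
\end{lem}
\begin{proof}
Cutting by the projections $z_i$ and using Lemma~\ref{lem:nonreg}, we may assume that all the $\sigma_i$ are regular. Choose disjoint non-null sets $C_j$, $j\geq1$. By Lemma~\ref{lem:six} there are non-null sets $B_j\subseteq C_j$ with $\mu(B_j)<\mu(C_j)$, and involutions $U_{j,1},\dots,U_{j,6}\in\G_{B_j}$, such that $a_j=\prod_l\frac{1+u_{U_{j,l}}}2$ satisfies
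\[
a_j^*a_j\leq1-h_j1_{B_j}\qquad\text{for some }h_j\in(0,1).
\]
Choose $n_1<n_2<\cdots$ with $(1-h_j\mu(B_j))^{n_j-1}\leq1/100$. By Corollary~\ref{cor:bounded} we need only treat $n\geq n_1$.

Take the numbers $\beta_n$ of Lemma~\ref{lem:pairs} for $\eps=10^{-4}$. For each $l\leq6$, apply Lemma~\ref{lem:control} to $(U_{j,l})_j$ with $b_j=\min_{n\leq n_{j+1}}\beta_n$. Let $\xi$ be a sufficiently invariant unit vector of our class, and let $j$ satisfy $n_j\leq n<n_{j+1}$. By \eqref{eq:dec}, each $\Pi_{U_{j,l}}$ moves $\xi$ by at most $3/100$. So $\|\prod_l\Pi_{U_{j,l}}\xi\|\geq1/2$.

On the other hand, $\prod_l\Pi_{U_{j,l}}$ is the product of the images of $a_j$ in the commuting algebras $N_1,\dots,N_n$. By Corollary~\ref{cor:two}(c), the law of the first $n-1$ coordinates is within $1/100$ of $\mu^{n-1}$. Hence
\[
\Big\|\prod_l\Pi_{U_{j,l}}\xi\Big\|^2\leq\int\prod_{i<n}\big(1-h_j1_{B_j}(x_i)\big)\,d\theta_\xi\leq(1-h_j\mu(B_j))^{n-1}+\frac1{100}\leq\frac1{50},
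\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:gap}
The off-diagonal vectors of all reduced $n$-systems, $n\geq1$, have a gap.
\end{prop}
\begin{proof}
We first show that the measures on $X^{(n)}$, $n\geq1$, which are singular with respect to $\mu^n$ have a gap. Choose $(F,\delta)$ such that no vector as in Lemma~\ref{lem:almostac} is $(F,\sqrt\delta)$-invariant. Suppose that $\theta$ is singular and $(F,\delta)$-invariant, with $n$ minimal; then $n\geq2$.

Project $\theta$ on $n-1$ of the coordinates. The singular part of the projection is carried by an $F$-invariant $\mu^{n-1}$-null set, whose preimage cuts $\theta$ into two pieces. By minimality, the piece over this null set is not $(F,\delta)$-invariant, so the other one is. Repeating this $n$ times, we may assume that all projections of $\theta$ on $n-1$ coordinates are absolutely continuous. The same then holds for $\tilde\theta$, which is still singular.

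The system $\LL^2(X^n,\tilde\theta)$ is reduced. Indeed, the law of a $\sigma_i$-invariant vector is the product of $\mu$ with its projection on the other coordinates, so it is absolutely continuous with respect to both $\mu^n$ and $\tilde\theta$, and hence zero. Now $\sqrt\theta$ contradicts the choice of $(F,\delta)$.

Finally, let $\xi$ be a sufficiently invariant off-diagonal vector in a reduced system. Cut it along an invariant null set carrying the singular part of its law. The piece with absolutely continuous law is excluded by Lemma~\ref{lem:almostac}, and the other piece by what we just proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:T}}\label{sec:endT}

(iv)$\Rightarrow$(i). Since $\G$ is separable, it suffices to consider representations on separable spaces. Let $\bigoplus\kappa_\lambda\otimes\sigma_\lambda$ have no non-zero invariant vector. The summands with $\lambda\neq\emptyset$ embed in representations $\kappa_0\otimes\pi$, which have a gap by Corollary~\ref{cor:two}(b). The summand $\sigma_\emptyset$ is a direct sum of reduced local representations carried by the $n$-point sets, $n\geq1$. These have a common gap by Lemma~\ref{lem:label} and Proposition~\ref{prop:gap}.

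The implication (i)$\Rightarrow$(ii) is trivial. For (i)$\Rightarrow$(iii), apply (i) to $\LL^2_0(Y,\nu)$.

Suppose now that (iv) fails. We construct a representation with no non-zero invariant vector, and unit vectors in it which are asymptotically invariant uniformly on compact sets. If $\rel$ does not have (T), take a unitary representation of $\rel$ with almost invariant unit sections and no non-zero invariant section. The sections have law $\mu$, so \eqref{eq:equi} gives uniformity on compact sets.

If the diagonal is not isolated, pass to a subsequence of the offending couplings and condition them on $X^{(2)}$. We get asymptotically invariant probability measures $\theta_k$ on $X^{(2)}$ whose marginals have uniformly bounded densities, and such that $\theta_k(\Delta_m)\to1$ for every $m$. By Lemma~\ref{lem:inv}, an invariant off-diagonal unit vector has law $\mu^2$. Its scalar product with $\sqrt{\theta_k}$ is therefore at most $\mu^2(\Delta_m)^{1/2}+(1-\theta_k(\Delta_m))^{1/2}$ in modulus. So the invariant component of $\sqrt{\theta_k}$ tends to $0$. Take the direct sum of the orthogonal complements of the invariant vectors in the spaces $\LL^2(X^2,\tilde\theta_k)$, and use \eqref{eq:equi} again.

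In both cases (ii) fails. By Lemma~\ref{lem:heis}(iii), our representation has no non-zero finite-dimensional subrepresentation, so its Gaussian action is ergodic. As in \cite{CW}, the sets where the almost invariant Gaussian variables are positive have measure $1/2$ and are asymptotically invariant. So (iii) fails as well.

Finally, let $\rel$ come from a free action of $\Lambda$. Then $\rel$ has (T) iff $\Lambda$ does \cite{AD}. If $\theta_k(A\times A^c)\to0$ for all $A$, then for each $T\in[\rel]$ the map $T\times T$ agrees with the diagonal action of finitely many elements of $\Lambda$ outside a set of small $\theta_k$-measure, for large $k$. So in the definition of an isolated diagonal, it suffices to test invariance under $\Lambda$. By \cite[Prop.~1]{IS}, the resulting condition is equivalent to rigidity of the action. The crossed product has (T) iff $\Lambda$ has (T) and the action is rigid \cite{Po,IS}. \qed

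\medskip

Let us check the two examples from the introduction. For $\mathrm{SL}_3(\Z)\curvearrowright\mathbb T^3$, the crossed product is the factor of the Kazhdan group $\mathrm{SL}_3(\Z)\ltimes\Z^3$, so it has (T). For the Bernoulli shift on $\{0,1\}^{\mathrm{SL}_3(\Z)}$, let $\theta_k$ be the coupling which flips each coordinate independently with probability $1/k$. It is invariant under $\mathrm{SL}_3(\Z)$, and $\theta_k(A\times A^c)\to0$ for all $A$, but $\theta_k(\Delta)=0$. So this relation has (T) and its full group does not.

\end{document}
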